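\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\fC}{\mathfrak C}
\newcommand{\va}{{\boldsymbol\alpha}}
\newcommand{\vb}{{\boldsymbol\beta}}
\newcommand{\vg}{{\boldsymbol\gamma}}
\newcommand{\vZ}{{\boldsymbol Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title[Motzkin paths with arbitrary boundary weights]{Boundary limits of random Motzkin paths with arbitrary boundary weights}
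\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for the initial segment of a long weighted Motzkin path to converge in law, when the weights of the two end points are arbitrary. For constant edge weights and right boundary weights $\beta_n$ of at most exponential growth, the condition is that the initial altitude is tight and $(\beta_0+\dots+\beta_n)^{1/n}$ converges. The limit is then one of the Markov chains that Bryc and Wang obtained for geometric weights, which answers their question about other limits. We identify the joint behavior of both ends, and we extend the criterion to altitude-dependent edge weights under assumptions that cannot be weakened. As applications, we obtain the supercritical limit theorem for $q$-weighted paths and the domains of attraction of quasi-stationary distributions of birth-and-death processes with bounded rates.
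\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and earlier results}
A Motzkin path of length $L$ is a sequence $\vg=(\gamma_0,\dots,\gamma_L)$ in $\ZZ_{\ge0}$ with increments in $\{1,0,-1\}$. An up, horizontal or down step that starts at altitude $n$ has weight $a_n$, $b_n$ or $c_n$, respectively. These edge weights are positive, and $w(\vg)$ is their product along the path. Let $M$ be the tridiagonal matrix with $M_{n,n+1}=a_n$, $M_{n,n}=b_n$ and $M_{n,n-1}=c_n$. The entry $M^L_{m,n}$ of its $L$-th power is the total weight of the paths of length $L$ from $m$ to $n$.

The boundary weights $\va=(\alpha_n)_{n\ge0}$ and $\vb=(\beta_n)_{n\ge0}$ are non-negative sequences, neither identically zero. We assume only that
\[
\fC_L:=\sum_{m,n\ge0}\alpha_mM^L_{m,n}\beta_n<\infty\qquad\text{for all }L\ge0 .
\]
For large $L$ we have $\fC_L>0$, and we sample a path $(\gamma_0^{(L)},\dots,\gamma_L^{(L)})$ from
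\[
\PP_L(\vg)=\alpha_{\gamma_0}w(\vg)\beta_{\gamma_L}/\fC_L .
\]
The left and right \emph{boundary processes} are $\vg^{(L)}=\{\gamma^{(L)}_k\}_{k\ge0}$ and $\widetilde\vg^{(L)}=\{\widetilde\gamma^{(L)}_k\}_{k\ge0}$, where $\widetilde\gamma^{(L)}_k=\gamma^{(L)}_{L-k}$ and both are set to $0$ for $k>L$. Convergence always means convergence of finite-dimensional distributions as $L\to\infty$ to those of an integer-valued process.

The limits are described by the polynomials defined by $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{rec}
xp_n(x)=a_np_{n+1}(x)+b_np_n(x)+c_np_{n-1}(x).
\end{equation}
If $p_n(\la)>0$ for all $n$, put
\begin{equation}\label{Q}
\sQ^\la_{n,m}=\frac{M_{n,m}\,p_m(\la)}{\la\,p_n(\la)},\qquad A_\la=\sum_{n\ge0}\alpha_np_n(\la).
\end{equation}
When $A_\la<\infty$, let $\vZ^\la$ be the Markov chain with transition matrix $\sQ^\la$ and initial law $\alpha_np_n(\la)/A_\la$. When $\va$ has finite support with maximum $m_*$, let $\vZ^\infty$ be the deterministic path $\{m_*+k\}_{k\ge0}$.

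Bryc and Wang \cite{BW} studied the constant edge weights
\begin{equation}\label{const}
a_n=c_n=1,\qquad b_n=\sigma>0 .
\end{equation}
Here $p_n(\la)=\rho^n+\rho^{n-2}+\dots+\rho^{-n}$ for $\la=\rho+1/\rho+\sigma$. Their Theorem 1.1 states that if $\sum n\alpha_n$ and $\sum n\beta_n$ are finite, then the boundary processes converge to independent chains with transition matrix $\sQ^{2+\sigma}$. Their Theorem 1.5 treats $\beta_n=\rho^n$ with $\rho\ge1$ and $\sum(n+1)\alpha_n\rho^n<\infty$. In that case $\vg^{(L)}$ converges to $\vZ^\la$, and the increments of $\widetilde\vg^{(L)}$ converge to an independent i.i.d.\ sequence $\{\xi_k\}_{k\ge1}$ with
\begin{equation}\label{xi}
\PP(\xi_k=1)=\frac1{\rho\la},\qquad \PP(\xi_k=0)=\frac\sigma\la,\qquad \PP(\xi_k=-1)=\frac\rho\la .
\end{equation}
The proof relies on the exact geometric form of $\vb$. In \cite[Remark 1.6]{BW} they ask about other infinite boundary measures, and whether these can produce other limit processes. Bryc, Kuznetsov and Weso{\l}owski \cite{BKW} extended the first theorem to non-constant edge weights, under summability assumptions on both $\va$ and $\vb$. They left the extension of the second theorem open.

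We treat all $\va$ and $\vb$, first for constant and then for general edge weights. Throughout, $D$ denotes a finite constant that may change from line to line.

\subsection{First result: constant edge weights}
For $\rho=\la=\infty$ we read \eqref{xi} as $\xi_k=-1$.

\begin{theorem}\label{T1}
Assume \eqref{const}. Let $S_n=\beta_0+\dots+\beta_n$, $\rho=\limsup S_n^{1/n}\in[1,\infty]$ and $\la=\rho+1/\rho+\sigma$.
\begin{enumerate}[(a)]
\item The process $\vg^{(L)}$ converges if and only if $\gamma_0^{(L)}$ is tight and
\begin{equation}\label{R}
\begin{cases}
S_n^{1/n}\to\rho,&\text{if }\rho<\infty,\\
(S_{\lfloor tn\rfloor}/S_n)^{1/n}\to\infty\ \text{ for every }t>1,&\text{if }\rho=\infty .
\end{cases}
\end{equation}
The limit is $\vZ^\la$.
\item Suppose that $\vg^{(L)}$ converges. If $\sum n\beta_n<\infty$, then $\widetilde\vg^{(L)}$ converges to the chain with transition matrix $\sQ^{2+\sigma}$ and initial law proportional to $(n+1)\beta_n$. Otherwise $\gamma_L^{(L)}\to\infty$ in probability, and the increments of $\widetilde\vg^{(L)}$ converge to the i.i.d.\ sequence \eqref{xi}. In both cases the convergence is joint with that in (a), and the two limits are independent.
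\item Suppose that \eqref{R} holds. If $\rho=\infty$, then $\gamma_0^{(L)}$ is tight if and only if $\va$ has finite support. If $\rho<\infty$, then
\[
\limsup\alpha_n^{1/n}<1/\rho\quad\Longrightarrow\quad\gamma_0^{(L)}\text{ is tight}\quad\Longrightarrow\quad A_\la<\infty .
\]
The second implication is an equivalence if $f(n)=\beta_n/p_n(\la)$ satisfies one of
\begin{align}
f(n)&\le Df(k)&&\text{whenever }n\ge k,\label{M1}\\
f(n)&\le Df(k)f(m)&&\text{whenever }n\le k+m.\label{M2}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the only limit not found in \cite{BW} is the deterministic path $\vZ^\infty$. Condition \eqref{R} is automatic when $\rho=1$, however irregular $\vb$ is. It fails if $\beta_n=2^n$ at the powers of two and $\beta_n=1$ elsewhere, and then there is no limit for any $\va$.

Parts (b) and (c) show that the two moment assumptions of \cite[Theorem 1.1]{BW} are necessary for both boundary processes to converge. Part (c) also gives an explicit equivalence for $\beta_n=\rho^n(n+1)^s$ with any real $s$. For $\beta_n=\rho^n$ with $\rho>1$, the condition $A_\la<\infty$ reads $\sum\alpha_n\rho^n<\infty$. So in this case \cite[Theorem 1.5]{BW} holds whenever the model is defined.
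\end{remark}

\subsection{Second result: general edge weights}
We use the following conditions:
\begin{gather}
\sup_n\,(b_n^2+a_nc_{n+1})<\infty,\label{E0}\\
\liminf_{n\to\infty}\frac1n\sum_{k<n}(b_k^2+a_kc_{k+1})>0,\qquad \sum_{n\ge0}b_n=\infty .\label{E1}
\end{gather}
Let $\pi_n=\prod_{k=1}^na_{k-1}/c_k$. The matrix $J_{m,n}=(\pi_m/\pi_n)^{1/2}M_{m,n}$ is symmetric, with $J_{n,n+1}=\sqrt{a_nc_{n+1}}$. Under \eqref{E0} it has a finite norm $B$ on $\ell^2$. By the standard theory of Jacobi matrices, $B$ is the largest point in the support of the orthogonality measure of $\{p_n\}$, each $p_n$ is positive and non-decreasing on $[B,\infty)$, and
\begin{equation}\label{B}
M^L_{n,n}\le B^L,\qquad (M^{2L}_{0,0})^{1/(2L)}\to B .
\end{equation}
Define the \emph{index} of $\vb$ by
\[
\la_\vb=\inf\Big\{x>B:\ \sum_{n\ge0}\frac{\beta_n}{p_n(x)}<\infty\Big\}\in[B,\infty].
\]
We call $\vb$ \emph{regular} in each of the following cases:
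\begin{itemize}
\item $\la_\vb=B$;
\item $B<\la_\vb<\infty$, and there are integers $n_1<n_2<\cdots$ with $n_{k+1}/n_k\to1$ and $\big(\beta_{n_k}/p_{n_k}(\la_\vb)\big)^{1/n_k}\to1$;
\item $\la_\vb=\infty$, and the second line of \eqref{R} holds for $S_n=\sum_{k\le n}a_0\cdots a_{k-1}\beta_k$.
\end{itemize}

\begin{theorem}\label{T2}
For arbitrary positive edge weights, if $\vg^{(L)}$ converges, then the limit is $\vZ^\la$ for some $\la\in(0,\infty]$, and $\la<\infty$ is possible only under \eqref{E0}. Assume now \eqref{E0} and \eqref{E1}, and let $\la=\la_\vb$.
\begin{enumerate}[(a)]
\item The process $\vg^{(L)}$ converges if and only if $\gamma_0^{(L)}$ is tight and $\vb$ is regular. The limit is $\vZ^\la$.
\item Suppose that $\vg^{(L)}$ converges. For every $K$, the total variation distance between the joint law of $\{\gamma^{(L)}_k\}_{k\le K}$ and $\{\widetilde\gamma^{(L)}_k\}_{k\le K}$ and the product of their laws tends to $0$.

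If $\sum\beta_n\pi_np_n(B)<\infty$, then $\widetilde\vg^{(L)}$ converges to the chain with transition matrix $\sQ^B$ and initial law proportional to $\beta_n\pi_np_n(B)$. Otherwise $\gamma_L^{(L)}\to\infty$ in probability. If in the latter case $a_nc_{n+1}\to1$ and $b_n\to\sigma>0$, then the increments of $\widetilde\vg^{(L)}$ converge to the i.i.d.\ sequence \eqref{xi}, where $\rho\in[1,\infty]$ solves $\rho+1/\rho+\sigma=\la$.
\item Suppose that $\vb$ is regular. If $\la=\infty$, then $\gamma_0^{(L)}$ is tight if and only if $\va$ has finite support. If $\la<\infty$, then
\[
A_x<\infty\text{ for some }x>\la\quad\Longrightarrow\quad\gamma_0^{(L)}\text{ is tight}\quad\Longrightarrow\quad A_\la<\infty .
\]
The second implication is an equivalence if $f(n)=\beta_n/p_n(\la)$ satisfies \eqref{M1}.
\end{enumerate}
\end{theorem}

Part (c) of each theorem leaves a critical class of $\va$ for which we do not reduce tightness to an explicit condition. The next proposition shows that in this class tightness is determined neither by $\va$ and the index, nor even by $\va$ and $\vb$. It also shows that \eqref{E1} cannot be weakened.

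\begin{proposition}\label{sharp}
\leavevmode
\begin{enumerate}[(a)]
\item Suppose that \eqref{E0} holds and \eqref{E1} fails, and let $\va=(1,0,0,\dots)$. For each $\la\in(B,\infty)$ there is a regular $\vb$ of index $\la$ for which $\vg^{(L)}$ does not converge.
\item Assume \eqref{const}. Let $1\le\rho<\infty$ and $\la=\rho+1/\rho+\sigma$. Let $\va$ be any sequence with $A_\la<\infty$ and $\limsup\alpha_n^{1/n}=1/\rho$. Among the regular $\vb$ of index $\la$ with all $\fC_L$ finite, some make $\gamma_0^{(L)}$ tight and some do not.
\item There are $\va$ and $\vb$ such that, under \eqref{const}, $\vg^{(L)}$ converges for $\sigma=200$ but not for $\sigma=1$.
\end{enumerate}
\end{proposition}

\subsection{Applications: $q$-weighted paths and quasi-stationary distributions}
Motivated by the open asymmetric exclusion process, \cite{BKW} considered the law proportional to $\rho_0^{\gamma_0}\rho_1^{\gamma_L}\sigma^{H(\vg)}\prod_{k=0}^L(1-q^{\gamma_k+1})$, where $H$ counts the horizontal steps (our $\sigma$ is their $2\sigma$). It corresponds to
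\begin{equation}\label{qw}
a_n=c_n=1-q^{n+1},\quad b_n=\sigma(1-q^{n+1}),\quad\alpha_n=\rho_0^n,\quad\beta_n=\rho_1^n(1-q^{n+1}).
\end{equation}
Their Theorem 1.1 covers $\rho_0,\rho_1<1$, and they anticipated a version for $\rho_1\ge1$. The restriction $\rho_0\rho_1<1$ below is needed for $\fC_L$ to be finite.

\begin{corollary}\label{Cq}
Assume \eqref{qw} with $0\le q<1$, $\sigma>0$, $\rho_1\ge1$ and $0\le\rho_0\rho_1<1$. Let $\la=\rho_1+1/\rho_1+\sigma$. Then $\gamma_L^{(L)}\to\infty$ in probability, and $\vg^{(L)}$ and the increments of $\widetilde\vg^{(L)}$ converge jointly to $\vZ^\la$ and an independent i.i.d.\ sequence \eqref{xi} with $\rho=\rho_1$.
\end{corollary}

Next, consider a continuous-time birth-and-death process on $\ZZ_{\ge0}$ with bounded positive birth rates $a_n$ and death rates $c_n$. A death in state $0$ kills the process, and we assume that killing is certain. After rescaling time we may assume that $b_n:=1-a_n-c_n\ge1/2$.

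\begin{corollary}\label{Cqsd}
Start the process from a law $\mu$. Its law at time $t$, conditioned on survival, converges to a probability measure as $t\to\infty$ if and only if $(\mu_n/\pi_n)_{n\ge0}$ is regular with index $\la<1$. The limit is $\{(1-\la)\pi_np_n(\la)/c_0\}_{n\ge0}$.

For constant rates $a<c$, convergence holds exactly when
\[
\limsup_{n\to\infty}\mu([n,\infty))^{1/n}\le\sqrt{a/c}\qquad\text{or}\qquad\lim_{n\to\infty}\mu([n,\infty))^{1/n}=\theta\in(\sqrt{a/c},1).
\]
Then $\la=1-a-c+c\theta+a/\theta$, with $\theta=\sqrt{a/c}$ in the first case.
\end{corollary}

For constant rates, Pollett \cite{Po} proved convergence when $\sum n\mu_n(c/a)^{n/2}<\infty$ and when $\mu_{n+1}/\mu_n\to\theta\in(\sqrt{a/c},1)$. He listed the remaining critical case, a necessary and sufficient condition, and non-constant rates as open problems. Logarithmic tail conditions appear as sufficient conditions for Brownian motion with drift in \cite{MPS}. They appear as necessary and sufficient conditions for a branching process in random environment in \cite{Li}.

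\begin{remark}
For finitely supported $\va$ and $\vb$, Theorem \ref{T2}(a) amounts to the strong ratio limit property; see \cite{KM,K95,vDS,vD}. Our proof adapts three classical ideas. Kingman and Orey \cite{KO} obtained ratio limits by comparing an exponential estimate with subexponential decay. Kesten \cite{K63} compared paths of lengths $L$ and $L+2$ by inserting local patterns. The growth of $|p_n(-\la)|/p_n(\la)$ is used to exclude periodic behavior in \cite{KM,vDS}. For diffusions, a reduction to ratio limits similar to Proposition \ref{P-red} is given in \cite{Ya}.
\end{remark}

Section \ref{S2} reduces the problem to a ratio limit for one sequence. Section \ref{S3} shows that this limit exists exactly when $\vb$ is regular. The theorems and corollaries are proved in Sections \ref{S4} and \ref{S5}, and Proposition \ref{sharp} in the appendix.

\section{Reduction to a ratio limit}\label{S2}
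In this section the edge weights are arbitrary positive numbers. Put
\[
h_L(m)=(M^L\vb)_m,\qquad z_L=h_L(0).
\]
These are finite sums, and for each $m$ they are positive for large $L$. By \eqref{rec} and induction on $m$, row $0$ of the matrix $p_m(M)$ is the $m$-th unit vector. Writing $p_m(x)=\sum_kp_{m,k}x^k$, we get
\begin{equation}\label{hz}
h_L(m)=\sum_{k=0}^mp_{m,k}z_{L+k},\qquad p_{m,m}=\frac1{a_0\cdots a_{m-1}} .
\end{equation}
Adding a horizontal step at the start of a path gives
\begin{equation}\label{lazy}
z_{L+1}\ge b_0z_L .
\end{equation}
For a path $\eta=(\eta_0,\dots,\eta_K)$, let $[\eta]$ be the event that $\vg$ begins with $\eta$. Then
\begin{equation}\label{cyl}
\PP_L([\eta])=\alpha_{\eta_0}w(\eta)h_{L-K}(\eta_K)/\fC_L .
\end{equation}
Finally, suppose that $y_L\ge0$, $y_{L+1}/y_L\to\la\in(0,\infty]$ and $0<r<\la$. Then $y_Lr^{-L}$ eventually increases to infinity, so for large $L$,
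\begin{equation}\label{back}
y_{L-t}\le r^{-t}y_L,\qquad0\le t\le L .
\end{equation}

\begin{proposition}\label{P-red}
The process $\vg^{(L)}$ converges if and only if $\gamma_0^{(L)}$ is tight and $z_{L+1}/z_L$ has a limit $\la\in(0,\infty]$. The limit process is $\vZ^\la$.

Suppose that $z_{L+1}/z_L\to\la$. If $\la=\infty$, tightness holds if and only if $\va$ has finite support. If $\la<\infty$, it holds if and only if
\begin{equation}\label{tight}
\fC_L/z_L\to A_\la<\infty,
\end{equation}
and $A_\la=\infty$ implies that $\gamma_0^{(L)}\to\infty$ in probability.
\end{proposition}

\begin{proof}
Let $z_{L+1}/z_L\to\la<\infty$. By \eqref{hz}, $h_{L-K}(m)/z_L\to\la^{-K}p_m(\la)$. This limit is positive, because $h_L(m)\ge c_1\cdots c_mz_{L-m}$. So \eqref{cyl} becomes
\[
\PP_L([\eta])=\frac{z_L}{\fC_L}\,\alpha_{\eta_0}p_{\eta_0}(\la)\prod_{k=1}^K\sQ^\la_{\eta_{k-1},\eta_k}\cdot(1+o(1)).
\]
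Fatou's lemma gives $\liminf\fC_L/z_L\ge A_\la$. The case $K=0$ now yields the assertions about $\gamma_0^{(L)}$, and under \eqref{tight} the display gives convergence to $\vZ^\la$.

Let $z_{L+1}/z_L\to\infty$. By \eqref{hz}, $h_L(m)\sim z_{L+m}/(a_0\cdots a_{m-1})$, so $h_L(m)=o(h_L(m'))$ for $m<m'$. If $\va$ has infinite support, it follows that $\PP_L(\gamma_0=m)\to0$ for every $m$. Otherwise $\fC_L\sim\alpha_{m_*}h_L(m_*)$, and \eqref{cyl} tends to $1$ for $\eta=(m_*,\dots,m_*+K)$.

Conversely, suppose that $\vg^{(L)}$ converges. Then $\gamma_0^{(L)}$ is tight. Choose $m$ with $\lim\PP_L(\gamma_0=m)>0$. The quantities
\[
b_m\frac{h_{L-1}(m)}{h_L(m)}\qquad\text{and}\qquad c_1\cdots c_m\frac{z_{L-m}}{h_L(m)}
\]
are conditional probabilities of initial segments given $\gamma_0=m$, so both converge. Hence $h_{L+1}(m)/h_L(m)\to\la$ for some $\la\in[b_m,\infty]$. If $\la<\infty$, the second quantity has a positive limit, since $z_{L-m}\ge a_0\cdots a_{m-1}h_{L-2m}(m)$. Therefore $z_{L+1}/z_L\to\la$.

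If $\la=\infty$, split each path from $0$ at its first visit to $m$, if there is one. Only finitely many edge weights occur before that visit, so
\[
0\le z_L-a_0\cdots a_{m-1}h_{L-m}(m)\le\sum_{t=m+1}^LD^th_{L-t}(m)+D^L .
\]
By \eqref{back} with $r$ arbitrarily large, the right-hand side is $o(h_{L-m}(m))$. Therefore $z_{L+1}/z_L\to\infty$.
\end{proof}

\section{Growth rates and ratio limits}\label{S3}
From now on we assume \eqref{E0}. For $x\ge B$, let $\sP^x_m$ be the law of the chain $\{X_k\}$ with transition matrix $\sQ^x$ started at $m$. A path $\vg$ of length $L$ from $m$ to $n$ has probability $w(\vg)p_n(x)/(x^Lp_m(x))$. Thus
\begin{equation}\label{chain}
h_L(m)=x^Lp_m(x)\,\sE^x_mf(X_L),\qquad\text{where } f(n)=\beta_n/p_n(x).
\end{equation}
Started from $0$, the chain reaches every $n$, at an almost surely finite first time $T_n$. By \eqref{B},
\begin{equation}\label{ret}
\sP^x_n(X_t=n)\le(B/x)^t .
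\end{equation}
So for $x>B$, the expected number of visits to $n$ satisfies
\begin{equation}\label{green}
1\le p_n(x)\sum_{t\ge0}x^{-t}M^t_{0,n}\le\frac x{x-B} .
\end{equation}

\subsection{Existence of the growth rate}
\begin{lemma}\label{L-growth}
We have $\limsup z_L^{1/L}=\la_\vb$. If $\la_\vb<\infty$, then $z_L^{1/L}$ converges if and only if $\vb$ is regular.
\end{lemma}

\begin{proof}
Fix $n$ with $\beta_n>0$. From $z_{2L+n}\ge M^{2L}_{0,0}M^n_{0,n}\beta_n$, \eqref{B} and \eqref{lazy} we get $\liminf z_L^{1/L}\ge B$. By \eqref{green}, for $x>B$ the series $\sum z_Lx^{-L}$ and $\sum\beta_n/p_n(x)$ converge or diverge together. This proves the first assertion and settles the case $\la_\vb=B$.

Let $B<\la=\la_\vb<\infty$, $\sP=\sP_0^\la$ and $f(n)=\beta_n/p_n(\la)$. The variables $T_{n+1}-T_n$ are independent, and \eqref{ret} gives $\sP(T_{n+1}-T_n=t+1)\le(B/\la)^t$. Hence $\tau_n=\sE T_n$ satisfies $1\le\tau_{n+1}-\tau_n\le D$. By Chernoff's bound, for every $\eps>0$ there is $\kappa>0$ such that
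\begin{equation}\label{conc}
\sP(|T_n-\tau_n|\ge\eps L)\le2e^{-\kappa L},\qquad n\le L .
\end{equation}
If $X_L=n$ and $|\tau_n-L|\ge2\eps L$, then either $|T_n-\tau_n|\ge\eps L$ or $T_n\le(1-\eps)L$. So by \eqref{ret},
\begin{equation}\label{off}
\sP(X_L=n)\le2e^{-\kappa L}+(B/\la)^{\eps L}\qquad\text{if }|\tau_n-L|\ge2\eps L .
\end{equation}

Suppose that $\vb$ is regular. Then $\tau_{n_{k+1}}/\tau_{n_k}\to1$. So for small $\eps$ and large $L$, some $n=n_k$ satisfies $(1-3\eps)L\le\tau_n\le(1-2\eps)L$. By \eqref{conc} there is $t\in[(1-4\eps)L,L]$ with $\sP(X_t=n)\ge1/(2L)$. Now \eqref{lazy} and \eqref{chain} give
\[
z_L\la^{-L}\ge(b_0/\la)^{4\eps L}f(n)/(2L).
\]
Since $f(n)=e^{o(L)}$ and $\eps$ is arbitrary, $z_L^{1/L}\to\la$.

Conversely, suppose that $\sE f(X_L)=z_L\la^{-L}=e^{o(L)}$. By Markov's inequality, for $n\ge1$ there is $t\le2Dn$ with $\sP(X_t=n)\ge1/(4Dn)$. Hence $f(n)\le e^{o(n)}$. Let $n(L)\le L$ maximize $f(n)\sP(X_L=n)$. The maximum is at least $e^{-o(L)}$, so both $f(n(L))$ and $\sP(X_L=n(L))$ are of the form $e^{o(L)}$. By \eqref{off}, $\tau_{n(L)}=L+o(L)$. It follows that $n(L)\ge L/(2D)$ for large $L$, and that $n(L+1)-n(L)=o(L)$. The values of $n(L)$, listed in increasing order, form the required sequence $\{n_k\}$.
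\end{proof}

\subsection{From growth rates to ratios}
In this subsection we also assume \eqref{E1}. Let
\[
v_n=M^2_{n,n}=b_n^2+a_nc_{n+1}+a_{n-1}c_n\le B^2\qquad(a_{-1}:=0)
\]
be the total weight of the loops of length two at $n$. For a path $\vg$ of length $L$, put
\[
U(\vg)=\#\{0\le i\le L-2:\gamma_{i+2}=\gamma_i\},\qquad V(\vg)=\sum_{i=0}^Lv_{\gamma_i}.
\]
A path from $0$ to $n$ visits all of $0,\dots,n$. So by \eqref{E1} there is $\kappa_0>0$ such that every such path satisfies
\begin{equation}\label{Vn}
V(\vg)\ge\kappa_0n .
\end{equation}
Pairing each down step with an up step across the same edge, we also get
\begin{equation}\label{wt}
w(\vg)=a_0\cdots a_{n-1}\prod_{\text{horizontal steps at }k}b_k\prod_{\text{down steps from }k}a_{k-1}c_k .
\end{equation}
The number of horizontal steps plus twice the number of down steps equals $L-n$.

Insert a loop of length two into $\vg$ at a time $i\in\{0,\dots,L\}$. The result $\vg'$ has the same end points, and $\max\{U(\vg),1\}\le U(\vg')\le U(\vg)+3$. Each path $\vg'$ of length $L+2$ arises from exactly $U(\vg')$ such insertions. Hence, for any $g\ge0$,
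\begin{equation}\label{ins}
\sum_\vg w(\vg)g(\gamma_L)\frac{V(\vg)}{U(\vg)+3}\le\sum_{\vg':\,U(\vg')\ge1}w(\vg')g(\gamma'_{L+2})\le\sum_\vg w(\vg)g(\gamma_L)\frac{V(\vg)}{\max\{U(\vg),1\}},
\end{equation}
where $\vg$ and $\vg'$ run over the paths from $0$ of lengths $L$ and $L+2$.

The next estimate is the main step. It is uniform in $f$, which is why $\vb$ needs no smoothness.

\begin{lemma}\label{L-two}
For $R\ge B$ and $\eps\in(0,1)$ there are $\kappa>0$ and $L_0$ such that
\[
\big|\sE_0^xf(X_{L+2})-\sE_0^xf(X_L)\big|\le\eps\,\sE_0^xf(X_L)+e^{-\kappa L}
\]
for all $L\ge L_0$, all $x\in[B,R]$ and all $f:\ZZ_{\ge0}\to[0,1]$.
\end{lemma}

\begin{proof}
Write $U_L$ and $V_L$ for the values of $U$ and $V$ at $(X_0,\dots,X_L)$. Choose $\delta\in(0,\kappa_0/2)$ with $4\delta/B^2\le6^{-8}$. We claim that
\begin{equation}\label{Vlow}
\sP_0^x(V_L<\delta L)\le2^{-L}.
\end{equation}
Let $\vg$ be a path from $0$ to $n$ with $V(\vg)<\delta L$. By \eqref{Vn}, $n<L/2$, so the number $N$ of steps that are not up steps exceeds $L/4$. The number $a_0\cdots a_{n-1}p_n(x)x^{-n}$ is the probability of $n$ consecutive up steps, so it is at most $1$. Both $b_k/x$ and $a_{k-1}c_k/x^2$ are at most $\sqrt{v_k}/B$. By \eqref{wt} and the inequality of arithmetic and geometric means, the probability of $\vg$ is at most
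\[
\prod_{i:\ \gamma_{i+1}\le\gamma_i}\frac{\sqrt{v_{\gamma_i}}}B\le\Big(\frac{V(\vg)}{NB^2}\Big)^{N/2}\le\Big(\frac{4\delta}{B^2}\Big)^{L/8}\le6^{-L}.
\]
There are at most $3^L$ paths, and \eqref{Vlow} follows.

Given $X_0,\dots,X_i$, the variable $\ind_{\{X_{i+2}=X_i\}}-v_{X_i}/x^2$ has mean zero, and it is bounded by $1$. Its partial sums over even $i$ and over odd $i$ are therefore martingales. By the Azuma--Hoeffding inequality, for $\delta'>0$,
\[
\sP_0^x\big(|U_L-V_L/x^2|>\delta'L+2\big)\le4e^{-\delta'^2L/8}.
\]
Take $\delta'=\eps\delta/(4R^2)$ and combine this with \eqref{Vlow}. For large $L$, outside an event whose probability is exponentially small uniformly in $x$, we have $U_L\ge1$ and
\[
1-\eps\le\frac{V_L}{x^2(U_L+3)}\le\frac{V_L}{x^2U_L}\le1+\eps .
\]
On the exceptional event we use $V_L/x^2\le L+1$. Now apply \eqref{ins} with $g(n)=f(n)p_n(x)x^{-L-2}$. The middle term is $\sE_0^x[f(X_{L+2});U_{L+2}\ge1]$, and $\sP_0^x(U_{L+2}=0)$ is exponentially small. The lemma follows.
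\end{proof}

\begin{lemma}\label{L-one}
Let $x_L\ge B$ and $x_L\to\la<\infty$. Let $\vb^{(L)}$ be non-negative sequences with
\[
\sup_n\frac{\beta^{(L)}_n}{p_n(x_L)}\le e^{o(L)},\qquad(M^L\vb^{(L)})_0\ge\la^Le^{-o(L)}.
\]
Then for all $j\in\ZZ$ and $m\ge0$,
\[
y_L(j,m):=\frac{(M^{L+j}\vb^{(L)})_m}{(M^L\vb^{(L)})_0}\to\la^jp_m(\la).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{L-two} with $x=x_L$ and with $f(n)=\beta_n^{(L)}/p_n(x_L)$ divided by its supremum. By \eqref{chain}, $\sE_0^xf(X_L)\ge e^{-o(L)}$, so the exponential error is negligible. Iterating forward and backward from time $L$ gives $y_L(j,0)\to\la^j$ for even $j$.

By \eqref{lazy}, $b_0\le y_L(1,0)\le y_L(2,0)/b_0$. Pass to any subsequence along which $y_L(1,0)$ converges, and iterate from time $L+1$ in the same way. We find a real number $u$ such that $y_L(j,0)\to(1-u)\la^j+u(-\la)^j$ for all $j$. By \eqref{hz},
\[
0\le\lim y_L(j,m)=(1-u)\la^jp_m(\la)+u(-\la)^jp_m(-\la).
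\]
Taking $j=0,1$ gives $|u|\,|p_m(-\la)|\le(1-u)p_m(\la)$ for all $m$. It remains to deduce that $u=0$.

Put $s_m=a_mp_{m+1}(\la)/p_m(\la)$ and $s'_m=-a_mp_{m+1}(-\la)/p_m(-\la)$. By \eqref{rec},
\[
s_m=\la-b_m-\frac{a_{m-1}c_m}{s_{m-1}},\qquad s'_m=\la+b_m-\frac{a_{m-1}c_m}{s'_{m-1}},
\]
where the fractions are absent for $m=0$. We have $0<s_m\le\la$. By induction, $s'_m$ is well defined and $s'_m\ge s_m+2b_m$. Hence
\[
\frac{|p_m(-\la)|}{p_m(\la)}\ge\prod_{k<m}\Big(1+\frac{2b_k}\la\Big),
\]
which tends to infinity by \eqref{E1}. So $u=0$.
\end{proof}

Let $\PP^0_L$ denote the law $\PP_L$ for $\va=(1,0,0,\dots)$. Its normalizing constant is $z_L$.

\begin{proposition}\label{P-ratio}
The ratio $z_{L+1}/z_L$ has a limit in $(0,\infty]$ if and only if $\vb$ is regular. The limit is $\la_\vb$.
\end{proposition}

\begin{proof}
By Lemma \ref{L-growth}, the only possible limit is $\la=\la_\vb$, and for $\la<\infty$ its existence implies regularity. Conversely, let $\vb$ be regular with $\la<\infty$. For each $x>\la$ the sequence $\beta_n/p_n(x)$ is bounded. So we can let $x_L\downarrow\la$ so slowly that
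\begin{equation}\label{xL}
\sup_n\beta_n/p_n(x_L)\le e^{o(L)}.
\end{equation}
Lemmas \ref{L-growth} and \ref{L-one} give $z_{L+1}/z_L\to\la$.

Now let $\la=\infty$ and $S_n=\sum_{k\le n}a_0\cdots a_{k-1}\beta_k$. By \eqref{wt},
\begin{equation}\label{crude}
b_0^{L-n}\le\frac{M^L_{0,n}}{a_0\cdots a_{n-1}}\le3^LB^{L-n},\qquad n\le L .
\end{equation}
Hence $\log z_L=\log S_L+O(L)$, so $z_{L+1}/z_L\to\infty$ implies regularity.

Conversely, let $\vb$ be regular. By \eqref{crude}, $\PP_L^0(\gamma_L\le L/t)\le D^LS_{\lfloor L/t\rfloor}/S_L\to0$ for each $t>1$. Thus $\gamma_L/L\to1$ in $\PP_L^0$-probability. Each loop of length two contains a step that is not up, and each step lies in at most two such loops. So $U\le2(L-\gamma_L)$. By \eqref{Vn} and \eqref{ins},
\[
z_{L+2}/z_L\ge\EE_L^0[V/(U+3)]\to\infty .
\]
Suppose that $z_{L+1}/z_L$ is bounded along a subsequence. Along it $z_{L-1}/z_L\to0$, and so by \eqref{lazy} $z_{L-j}/z_L\to0$ for all $j\ge1$. By \eqref{hz}, $h_{L-m}(m)/z_L\to1/(a_0\cdots a_{m-1})$. On the other hand,
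\[
z_{L+1}\ge M^{m+1}_{0,m}h_{L-m}(m)=a_0\cdots a_{m-1}(b_0+\dots+b_m)h_{L-m}(m).
\]
So along the subsequence $\liminf z_{L+1}/z_L\ge b_0+\dots+b_m$ for every $m$. This contradicts $\sum b_n=\infty$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}
Proposition \ref{P-red} identifies the possible limits. If $\la<\infty$, then $\sQ^\la$ is stochastic, so $b_n\le\la$ and $a_nc_{n+1}=\la^2\sQ^\la_{n,n+1}\sQ^\la_{n+1,n}\le\la^2$. This proves the opening assertion. Part (a) follows from Propositions \ref{P-red} and \ref{P-ratio}.

\begin{proof}[Proof of (c)]
By the same propositions, it remains to verify \eqref{tight} under the two sufficient conditions. Since $h_L(m)/z_L\to p_m(\la)$, it is enough to dominate $h_L(m)/z_L$, for large $L$, by a sequence that is summable against $\va$.

For $x>\la$, \eqref{green} and $z_{L+1}/z_L\to\la$ give
\[
\frac{h_L(m)}{p_m(x)}\le\sum_{t\ge0}x^{-t}M^t_{0,m}h_L(m)\le\sum_{t\ge0}x^{-t}z_{L+t}\le Dz_L .
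\]
This suffices if $A_x<\infty$.

Next assume \eqref{M1}. Let $X$ and $Y$ be $\sQ^\la$-chains started at $0$ and at $m>0$. Move them independently and alternately, so that their successive positions are $(X_0,Y_0)$, $(X_1,Y_0)$, $(X_1,Y_1)$, and so on. Each move changes the difference by at most one, so the chains cannot cross without meeting. At the first meeting, $Y_t=X_{t+e}$ with $e\in\{0,1\}$. From then on set $Y_s=X_{s+e}$. By the strong Markov property this preserves the law of $Y$. We obtain $Y_L\ge\min\{X_L,X_{L+1}\}$ for every $L$, and hence $f(Y_L)\le D(f(X_L)+f(X_{L+1}))$. By \eqref{chain},
\[
h_L(m)\le Dp_m(\la)(z_L+z_{L+1}/\la).
\]
This suffices if $A_\la<\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
\emph{Step 1: independence.} Let $\la<\infty$. Let $E_L$ be any set of paths of length $K$, identified with the event $(\gamma_{L-K},\dots,\gamma_L)\in E_L$. Put
\[
\beta'_n=\sum_{\zeta:\ \zeta_0=n}w(\zeta)\beta_{\zeta_K}\big(1+\ind_{E_L}(\zeta)\big),
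\]
where $\zeta$ runs over the paths of length $K$. Then $(M^{L-K}\vb')_0=z_L(1+\PP^0_L(E_L))$. Also $\vb'\le2M^K\vb$, so by \eqref{rec} the bound \eqref{xL} holds for $\vb'$. Lemma \ref{L-one}, applied at time $L-K$, gives
\[
(M^{L-2K}\vb')_m\sim\la^{-K}p_m(\la)z_L\big(1+\PP_L^0(E_L)\big).
\]
For a path $\eta$ of length $K$, take $m=\eta_K$ and multiply by $\alpha_{\eta_0}w(\eta)/\fC_L$. The left-hand side becomes $\PP_L([\eta])+\PP_L([\eta]\cap E_L)$. Using \eqref{tight}, we obtain
\[
\PP_L([\eta]\cap E_L)=\PP(\vZ^\la\in[\eta])\,\PP_L^0(E_L)+o(1).
\]
The sets $E_L$ were arbitrary and the initial segment is tight. So in total variation the two segments are asymptotically independent, and the final segment has asymptotically the same law as under $\PP_L^0$.

If $\la=\infty$, independence is trivial because $\vZ^\infty$ is deterministic. With probability tending to one, a $\PP_L$-path starts at $m_*$ and a $\PP^0_{L+m_*}$-path starts with $m_*$ up steps. Given these events, their last $L$ steps have the same law. In both cases it therefore remains to study the right end under $\PP^0_L$.

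\emph{Step 2: reversal.} The reversed path $\widetilde\vg$ satisfies $\pi_{\gamma_0}w(\vg)=\pi_{\gamma_L}w(\widetilde\vg)$. So under $\PP_L^0$ it is a random Motzkin path with left weights $\beta_n\pi_n$ and right weights $(1,0,0,\dots)$. The latter sequence has index $B$ and satisfies \eqref{M1}. Parts (a) and (c) give the stated limit when $\sum\beta_n\pi_np_n(B)<\infty$. When the series diverges, Propositions \ref{P-red} and \ref{P-ratio} give $\gamma_L^{(L)}\to\infty$ in probability.

\emph{Step 3: increments.} Suppose that $\gamma_L^{(L)}\to\infty$ in probability, $a_nc_{n+1}\to1$ and $b_n\to\sigma>0$. Testing $J$ on indicators of long intervals shows that $\la\ge B\ge2+\sigma$, so $\rho$ is well defined. Let $\{\xi_k\}$ be a subsequential limit of the increments of $\widetilde\vg^{(L)}$.

The weight of a segment is the product of the corresponding entries of $J$, times a factor that depends only on its end points. So permuting the last $K$ steps changes the weight by a factor that tends to $1$ as $\gamma_L\to\infty$. Hence $\{\xi_k\}$ is exchangeable. By de Finetti's theorem it is conditionally i.i.d., with random probabilities $P_+,P_0,P_-$ of the values $1,0,-1$.

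The probabilities that the path ends with $k$ horizontal steps, or with $k$ up--down pairs, are
\[
\frac{z_{L-k}}{z_L}\,\EE^0_{L-k}\big[b_N^k\big]\qquad\text{and}\qquad\frac{z_{L-2k}}{z_L}\,\EE^0_{L-2k}\big[(a_Nc_{N+1})^k\big],
\]
where $N$ is the final altitude. Therefore $\EE P_0^k=(\sigma/\la)^k$ and $\EE(P_+P_-)^k=\la^{-2k}$. Taking $k=1,2$ shows that $P_0=\sigma/\la$ and $P_+P_-=\la^{-2}$ almost surely. Thus $\{P_+,P_-\}=\{1/(\rho\la),\rho/\la\}$, read as $\{0,1\}$ if $\rho=\infty$. This finishes the proof for $\rho=1$.

For $\rho>1$ we must exclude $P_+>P_-$. If this event had positive probability, then with positive probability all partial sums of $\{\xi_k\}$ would be positive. Choose $2+\sigma<r_1<r_2<\la$, and $n_0$ such that the restriction of $J$ to $\{n_0,n_0+1,\dots\}$ has norm at most $r_1$. Suppose that $\gamma_L\ge n_0$ and $\gamma_{L-j}>\gamma_L$ for $1\le j\le T$. Since the path starts at $0$, it ends with an excursion above $\gamma_L$ of some length $t>T$. At a given level, these excursions have total weight at most $r_1^t$. By \eqref{back}, for large $L$ the probability of this event is at most
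\[
\sum_{T<t\le L}r_1^t\,\frac{z_{L-t}}{z_L}\le\sum_{t>T}(r_1/r_2)^t .
\]
Letting $L\to\infty$ and then $T\to\infty$, we see that almost surely the partial sums are not all positive. This proves \eqref{xi}.
\end{proof}

\section{Proofs of Theorem \ref{T1} and the corollaries}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Under \eqref{const}, conditions \eqref{E0} and \eqref{E1} hold, $B=2+\sigma$, $\pi_n=1$ and $p_n(B)=n+1$. For $r\ge1$ we have $p_n(r+1/r+\sigma)^{1/n}\to r$. Since $\rho=\max\{1,\limsup\beta_n^{1/n}\}$, it follows that $\la_\vb=\la$.

We check that regularity is equivalent to \eqref{R}. For $\rho=1$ both always hold, and for $\rho=\infty$ they coincide. Let $1<\rho<\infty$. If $\vb$ is regular, then the bound $S_n\ge\beta_{n_k}$ for $n_k\le n<n_{k+1}$ gives \eqref{R}. Conversely, assume \eqref{R}, and let $n(N)$ maximize $\beta_n$ over $n\le N$. Then $\beta_{n(N)}=\rho^{N+o(N)}$. Since $\beta_n\le\rho^{n+o(n)}$, this forces $n(N)/N\to1$. The values of $n(N)$ form the required sequence $\{n_k\}$.

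Everything now follows from Theorem \ref{T2}, except tightness under \eqref{M2}. The Chebyshev product formula reads $p_mp_k=\sum_{n\in I(m,k)}p_n$, where $I(m,k)=\{|m-k|,|m-k|+2,\dots,m+k\}$. Row $k$ of $p_m(M)$ equals row $0$ of $p_k(M)p_m(M)$, so it is the indicator of $I(m,k)$. Hence
\[
h_L(m)=\big(M^Lp_m(M)\vb\big)_0=\sum_kM^L_{0,k}\sum_{n\in I(m,k)}f(n)p_n(\la)\le D\beta_mz_L .
\]
Since $\sum\alpha_m\beta_m=\fC_0<\infty$, dominated convergence gives \eqref{tight}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cq}]
The entries of $J$ increase to those for \eqref{const}, so $B=2+\sigma$, and \eqref{E0} and \eqref{E1} hold. Let $r\ge1$, $x=r+1/r+\sigma$ and $t_n=p_{n+1}(x)/p_n(x)$. Then $t_0=y_0$ and $t_n=y_n-1/t_{n-1}$, where $y_n=x/(1-q^{n+1})-\sigma$ decreases to $r+1/r$. By induction $t_n\ge r$. The number $t=\limsup t_n$ satisfies $t+1/t\le r+1/r$. Hence $t_n\to r$ and $p_n(x)^{1/n}\to r$.

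So $\vb$ is regular with index $\la$, and $A_x<\infty$ when $r>\rho_1$ and $\rho_0r<1$. Also $\sum\beta_n\pi_np_n(B)=\infty$, because $\pi_n\ge1-q$ and $p_n(B)\ge1$. Theorem \ref{T2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cqsd}]
The killed process has semigroup $e^{t(M-I)}$, and \eqref{E0} and \eqref{E1} hold. Take $\alpha_n=\pi_n$ and $\beta_n=\mu_n/\pi_n$. Then $\PP_L(\gamma_0=n)=(\mu M^L)_n/\fC_L$ and $z_L=(\mu M^L)_0$. The conditioned law $\nu_t$ is the mixture of the laws of $\gamma_0^{(L)}$ with weights proportional to $t^L\fC_L/L!$. These weights escape to infinity as $t\to\infty$.

Certain killing means that $c_0\sum_LM^L_{n,0}=1$ for all $n$. The row vector $(\pi_np_n(x))_n$ is a left eigenvector of $M$ with eigenvalue $x$. Summing the previous identity against it gives $A_x=c_0/(1-x)$ for $B\le x<1$. So if $\vb$ is regular with index $\la<1$, Theorem \ref{T2} shows that $\gamma_0^{(L)}$, and hence $\nu_t$, has the stated limit.

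Conversely, suppose that $\nu_t$ converges to a probability measure $\nu$. Since $\nu_{t+1}(0)\ge(\nu_te^{M-I})_0$, we have $\nu(0)>0$. The logarithmic derivative of the survival probability is $-c_0\nu_t(0)$. With $\la=1-c_0\nu(0)<1$, we get
\[
\sum_{L\ge0}z_Lt^L/L!=e^{\la t+o(t)} .
\]
By \eqref{lazy}, $\la\ge b_0>0$. Taking $t=L/\la$ gives $z_L\le\la^Le^{o(L)}$. For a Poisson variable $N$ with mean $\la t$, the display reads $\EE[z_N\la^{-N}]=e^{o(t)}$. By the upper bound on $z_L$, the event $|N-\la t|>\eps\la t$ contributes an exponentially small amount. So some $n$ with $|n-\la t|\le\eps\la t$ satisfies $z_n\ge\la^ne^{-o(t)}$. Choosing $t$ with $(1+\eps)\la t=L$ and using \eqref{lazy}, we get $\liminf z_L^{1/L}\ge\la(b_0/\la)^{2\eps}$. Hence $z_L^{1/L}\to\la$, and $\vb$ is regular with index $\la$ by Lemma \ref{L-growth}.

For constant rates, write $x\ge B$ as $x=1-a-c+c\theta+a/\theta$ with $\theta\ge\sqrt{a/c}$. Then $x<1$ if and only if $\theta<1$, and $\beta_n/p_n(x)=\mu_n\theta^{-n}e^{o(n)}$. So the index corresponds to $\theta=\max\{\sqrt{a/c},\limsup\mu_n^{1/n}\}$, where $\mu_n$ may be replaced by $\mu([n,\infty))$.

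Let $\sqrt{a/c}<\theta<1$. Regularity gives $\mu([n,\infty))^{1/n}\to\theta$, because $\mu([n,\infty))\ge\mu_{n_{k+1}}$ for $n_k<n\le n_{k+1}$. Conversely, this limit implies that for each $\eps>0$ and large $N$, some $n\in[N,(1+\eps)N]$ satisfies $\mu_n=\theta^{N+o(N)}$. Letting $\eps\to0$ slowly with $N$ gives regularity.
\end{proof}

\appendix
\section{Proof of Proposition \ref{sharp}}
In each example we set $\beta_n=f(n)p_n(\la)$ and write $\sP_m=\sP_m^\la$. By \eqref{chain},
\[
z_L\la^{-L}=\sE_0f(X_L),\qquad\fC_L\la^{-L}=\sum_m\alpha_mp_m(\la)\sE_mf(X_L).
\]
If $f>0$ and $\log f(n)=o(n)$, then $\vb$ is regular with index $\la$ by Lemma \ref{L-growth}, which uses only \eqref{E0}.

\begin{proof}[Proof of (a)]
Suppose first that $\sum b_n<\infty$, and let $f$ be the indicator of the even integers. By \eqref{green}, the total number $H$ of horizontal steps of $X$ has finite mean. The number $X_L+L$ has the parity of the number of horizontal steps up to time $L$. So with $\chi=\sE_0(-1)^H$,
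\[
z_L\la^{-L}=\tfrac12\big(1+(-1)^L\chi\big)+o(1).
\]
Thus $\vb$ has index $\la$, and it is regular with $n_k=2k$.

Stopping the martingale $(-1)^Lp_{X_L}(-\la)/p_{X_L}(\la)$ at $T_n$ shows that $\sE_0(-1)^{T_n}\ne0$. By the strong Markov property, $\chi=\sE_0(-1)^{T_n+n}\,\sE_0(-1)^{H_n}$, where $H_n$ counts the horizontal steps after $T_n$. The last factor tends to $1$ as $n\to\infty$, so $\chi\ne0$. Hence $z_{L+1}/z_L$ has no limit, and Proposition \ref{P-red} applies.

Suppose next that the first condition in \eqref{E1} fails. By the Cauchy--Schwarz inequality, $\sum_{k<N_j}\sqrt{v_k}=o(N_j)$ along some sequence $N_j\to\infty$. Column $k$ of $J$ has norm $\sqrt{v_k}$, so $M^t_{k,k}\le B^{t-1}\sqrt{v_k}$ for $t\ge1$. The chain started at $k$ almost surely makes a step from $k$ to $k+1$. Therefore
\[
1\le\sQ^\la_{k,k+1}\sum_{t\ge0}\la^{-t}M^t_{k,k}\le\sQ^\la_{k,k+1}\Big(1+\frac{\sqrt{v_k}}{\la-B}\Big),
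\]
and $\sP_0(X_{N_j}=N_j)=e^{-o(N_j)}$. Define $f=1$, except that
\[
f(N_j)=2\max_{k<N_j}f(k)\big/\sP_0(X_{N_j}=N_j).
\]
If $\{N_j\}$ is sparse enough, then $\log f(n)=o(n)$. So the only possible limit of $z_{L+1}/z_L$ is $\la$. But $z_{N_j}\ge2\la z_{N_j-1}$ for all $j$.
\end{proof}

\begin{proof}[Proof of (b)]
For $f=1$ we have $\fC_L/z_L=A_\la$, so \eqref{tight} holds.

For the other example, put $\vartheta_N=\sum_{m\ge N}\alpha_mp_m(\la)$. By assumption, $e^{\eps N}\vartheta_N$ is unbounded for every $\eps>0$. We construct $f=\sum_{k\ge0}g_k$, where $g_0(n)=1/(n+1)$ and the other $g_k$ have disjoint finite supports. Suppose that $g_0,\dots,g_{k-1}$ are chosen. Under \eqref{const}, $X_L\to\infty$ in probability, so there is $L_k>L_{k-1}$ (with $L_0=0$) such that
\[
\sE_0(g_0+\dots+g_{k-1})(X_{L_k})\le4^{-k}.
\]
Take $0<\eps\le1/k$ with $e^{2\eps L_k}\le2$. The sequence $e^{\eps N}\vartheta_N$ is unbounded on some residue class modulo $2L_k$. Its record values on that class give $N\ge1$, beyond the supports of $g_1,\dots,g_{k-1}$, such that
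\[
\vartheta_{N+2L_k}\ge\vartheta_N/2,\qquad\vartheta_N\ge e^{-N/k}.
\]
Choose $N'$ with $\sum_{m=N+2L_k}^{N'-L_k}\alpha_mp_m(\la)\ge\vartheta_N/4$, and set $g_k=2^{-k}\vartheta_N^{-1}\ind_{[N+L_k,N']}$.

Then $\log f(n)=o(n)$. The contribution of $g_k$ to $\fC_L\la^{-L}$ is finite for every $L$. For $L\le L_k$ it is at most $2^{-k}$, because only $m\ge N$ contribute. So all $\fC_L$ are finite. For $L=L_k$ the contribution is at least $2^{-k-2}$. On the other hand, $z_{L_k}\la^{-L_k}\le4^{-k}$, because $g_j$ vanishes on $[0,L_k]$ for $j\ge k$. Hence \eqref{tight} fails.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\rho=100$ and $\la=\rho+1/\rho+\sigma$, so that $p_n(\la)$ does not depend on $\sigma$. Take $\alpha_m=(m+1)^{-3}/p_m(\la)$ and $f=\ind_G$, where $G$ is obtained from $\ZZ_{\ge0}$ by removing the intervals $|n-N|<\frac12\sqrt{N\log N}$ for $N=2,4,8,\dots$. Then all $\fC_L$ are finite and \eqref{R} holds.

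Let $W$ be the random walk on $\ZZ$, started at $0$, whose steps $1,0,-1$ have probabilities $\rho/\la$, $\sigma/\la$, $1/(\rho\la)$. A step has mean $u=(\rho-1/\rho)/\la$ and variance $du$, where $d=\frac{\rho^2+1}{\rho^2-1}-u$. Since $1\le p_n(\la)\rho^{-n}\le2$, the probability $\sP_m(X_L\in G)$ is within a factor $2$ of
\[
\phi_L(m)=\PP\big(m+W_L\in G,\ m+W_k\ge0\text{ for all }k\le L\big).
\]
We use two standard estimates. The first is that the laws of $W_L$ and $W_L+1$ are at total variation distance $O(L^{-1/2})$. The second is Cram\'er's moderate deviation estimate: for fixed $y>0$,
\[
\PP\big(\pm(W_L-uL)\ge y\sqrt{uL\log L}\big)=L^{-y^2/(2d)+o(1)}.
\]

Let $\sigma=200$, so that $d>1/2$. For large $L$, at most one removed interval comes within distance $L^{2/3}$ of $uL$, and its half-width is $(\frac12+o(1))\sqrt{uL\log L}$. Deviating away from its center shows that $\PP(W_L\in G)\ge L^{-1/4}$. By the reflection principle and the total variation bound, for large $L$,
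\[
\phi_L(0)=\PP(W_L\in G)-\rho^{-2}\PP(W_L-2\in G)\ge\tfrac12\PP(W_L\in G).
\]
Also $\phi_L(m)\le\PP(W_L\in G)+DmL^{-1/2}\le D(m+1)\phi_L(0)$. Since $\sum(m+1)^{-2}<\infty$, dominated convergence gives \eqref{tight}.

Let $\sigma=1$, so that $d<1/16$. For $L=\lfloor2^j/u\rfloor$ with $j$ large, $\phi_L(0)\le\PP(W_L\in G)\le L^{-2}$. Along the same sequence, $\phi_L(m)\to1$ uniformly for $L^{2/3}\le m\le2L^{2/3}$. So $\fC_L\la^{-L}\ge L^{-4/3}/D$, and \eqref{tight} fails.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKW} W. Bryc, A. Kuznetsov and J. Weso{\l}owski, \emph{Limits of random Motzkin paths with KPZ related asymptotics}, arXiv:2402.00265.
\bibitem{BW} W. Bryc and Y. Wang, \emph{Limit theorems for random Motzkin paths near boundary}, arXiv:2304.00924. Theorem numbers refer to the expanded arXiv version.
\bibitem{vD} E. A. van Doorn, \emph{On the strong ratio limit property for discrete-time birth-death processes}, SIGMA 14 (2018), 047.
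\bibitem{vDS} E. A. van Doorn and P. Schrijner, \emph{Ratio limits and limiting conditional distributions for discrete-time birth-death processes}, J. Math. Anal. Appl. 190 (1995), 263--284.
\bibitem{KM} S. Karlin and J. McGregor, \emph{Random walks}, Illinois J. Math. 3 (1959), 66--81.
\bibitem{K63} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963), 960--969.
\bibitem{K95} H. Kesten, \emph{A ratio limit theorem for (sub) Markov chains on $\{1,2,\dots\}$ with bounded jumps}, Adv. in Appl. Probab. 27 (1995), 652--691.
\bibitem{KO} J. F. C. Kingman and S. Orey, \emph{Ratio limit theorems for Markov chains}, Proc. Amer. Math. Soc. 15 (1964), 907--910.
\bibitem{Li} P.-S. Li, \emph{Domains of attraction for quasi-stationary distributions of branching processes in random environments}, arXiv:2609.27122.
\bibitem{MPS} S. Mart\'{\i}nez, P. Picco and J. San Mart\'{\i}n, \emph{Domain of attraction of quasi-stationary distributions for the Brownian motion with drift}, Adv. in Appl. Probab. 30 (1998), 385--408.
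\bibitem{Po} P. Pollett, \emph{Domains of attraction of quasi-stationary distributions for an absorbed random walk}, arXiv:2611.17791.
\bibitem{Ya} K. Yamato, \emph{A unifying approach to non-minimal quasi-stationary distributions for one-dimensional diffusions}, arXiv:2012.12971.
\end{thebibliography}
\end{document}
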